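\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\uH}{\underline{H}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uL}{\underline{L}}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Riesz transforms on abstract Wiener spaces]
{Riesz transforms on abstract Wiener spaces: a short proof of the
theorem of Maas and van Neerven}
\author{Claude}
\date{Autonomous unpublished manuscript}

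\begin{abstract}
Let $L=D_V^*BD_V$ be a possibly nonsymmetric elliptic operator on an
abstract Wiener space, and let $A=V^*BV$. Maas and van Neerven proved, for
$1<p<\infty$, the equivalence of four properties: the estimate
$\|\sqrt Lf\|_p\eqsim\|D_Vf\|_p$, the Kato square root property of $A$, and
the boundedness of the $H^\infty$-calculi of $D_VD_V^*B$ and of $VV^*B$.
We give a short proof which uses no $R$-boundedness, maximal inequalities,
pointwise gradient bounds or square functions in $L^p$. The Riesz transform
and its adjoint are both written as a local operator composed with the
resolvent of an $L^1$-contractive semigroup, so that one obstacle argument
extrapolates both from $L^2$. We also recover the domain of $L$ and obtain
weak type estimates at $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an abstract Wiener space $(E,H,\mu)$ with Malliavin derivative $D$,
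a closed densely defined operator $V$ from $H$ to a Hilbert space $\uH$, and
a bounded coefficient $B$ which is coercive on the range of $V$. With
$D_V=VD$, these data determine two operators in divergence form,
\[
 A=V^*BV\ \text{ on } H,\qquad L=D_V^*BD_V\ \text{ on } L^p(E,\mu).
\]
Maas and van Neerven \cite[Theorem 2.1]{MN} showed that
\begin{equation}\label{eq:meyer}
 \|\sqrt Lf\|_p\eqsim\|D_Vf\|_p,\qquad 1<p<\infty,
\end{equation}
holds exactly when $\|\sqrt Ah\|\eqsim\|Vh\|$, and they characterised both
properties by means of $H^\infty$-functional calculi. For $V=I$ and
$B=\frac12I$, \eqref{eq:meyer} is Meyer's theorem \cite{Me,Pi}. We give a
short proof of their result, under the same hypotheses and for all
$1<p<\infty$.

The proof in \cite{MN} rests on Littlewood--Paley--Stein inequalities, which
are obtained by different methods for $p\le2$ and $p>2$. It involves
pointwise gradient bounds, a maximal theorem for analytic semigroups,
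$R$-boundedness and radonifying operators. The later account \cite{MN2} for
Ornstein--Uhlenbeck operators goes through the $H^\infty$-calculus of a
Hodge--Dirac operator in $L^p$. Carbonaro and Dragi\v cevi\'c have used Bellman
functions for two neighbouring problems, Riesz transforms of symmetric
diffusions \cite{CD1} and the functional calculus of nonsymmetric
Ornstein--Uhlenbeck operators \cite{CD2}.

Our argument runs as follows. If $M$ is the operator on vector fields for
which $D_VL=MD_V$, then formally the Riesz transform and its adjoint are
\begin{equation}\label{eq:idea}
 R=D_VL^{-1/2},\qquad R^*=D_V^*(M^*)^{-1/2}.
\end{equation}
Each has the form $\partial T^{-1}$, where $\partial$ is \emph{local}:
$\partial U$ vanishes wherever $U$ does. The Kato property of $A$ supplies a
Hilbert norm on vectors for which $e^{-tT}$ is contractive in $L^1$ and $L^2$
in both cases, and it gives the $L^2$-bound for $R$. Every $L^2$-bounded
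operator of this form is of weak type $(1,1)$ (Theorem \ref{thm:local}).
Interpolation and duality then give \eqref{eq:meyer}.

The idea of deriving weak type bounds from locality and an obstacle problem
is due to Ouyang, Spector and Stockdale \cite{OSS}. It has since been applied
to manifolds \cite{CJLL}, to elliptic and magnetic Schr\"odinger operators
\cite{Ou}, and to the classical Ornstein--Uhlenbeck operator \cite{CCLZ,GM}.
Ba\~nuelos, Hormozi and Volberg \cite{BHV} develop a general principle for
positive contraction semigroups, building on Brezis and Strauss \cite{BS}.
Theorem \ref{thm:local} is a Hilbert space-valued variant of these results,
and we claim no priority for the method. Applied to $R$, it covers $p\le 2$.
What we add is its application to $R^*$, which settles $p>2$ in the same way.
(For a recent approach to $p>2$ on manifolds by square and maximal functions,
see \cite{CDLY}.) The commutation behind \eqref{eq:idea} is classical in the
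theory of Riesz transforms; see Bakry \cite{Ba}.

No result of \cite{MN}, or of the papers on the obstacle method, is assumed.
The further theorems of \cite{MN} on one-sided estimates, gradient bounds,
square functions and Hodge theory are neither needed nor reproved here.

\section{Statement of the main results}\label{sec:main}

We follow the notation of \cite{MN}. Thus $\Dom(T)$ and $\Ran(T)$ stand for
domain and range, a subscript $p$ refers to the realisation in $L^p$, and
$[\cdot,\cdot]$ denotes an inner product. Spaces are real and are complexified
when necessary. Implicit constants may depend on $p$, $V$ and $B$.

\medskip\noindent
{\bf Assumption (A1).} {\em $\mu$ is a centred Gaussian Radon measure on a
Banach space $E$, and $H$ is its Cameron--Martin space.}

\medskip\noindent
We write $\phi_h$ for the Gaussian variable of variance $\|h\|^2$ associated
with $h\in H$. We abbreviate $L^p:=L^p(E,\mu)$ and
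$L^p(\HH):=L^p(E,\mu;\HH)$.

\medskip\noindent
{\bf Assumption (A2).} {\em $\uH$ is a Hilbert space, and
$V:\Dom(V)\subseteq H\to\uH$ is closed and has dense domain.}

\medskip\noindent
Call $f=\varphi(\phi_{h_1},\dots,\phi_{h_n})$ \emph{cylindrical} if
$\varphi\in C^1_{\rm b}(\R^n)$ and $h_j\in\Dom(V)$, and put
$D_Vf:=\sum_j\partial_j\varphi(\phi_{h_1},\dots,\phi_{h_n})\ot Vh_j$.
For such $f$, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
 D_V^*(f\ot u)=f\phi_{V^*u}-[D_Vf,u],\qquad u\in\Dom(V^*).
\end{equation}
Hence $D_V$ is closable from $L^p$ to $L^p(\uH)$, and we keep the symbol $D_V$
for the closure. By truncation, $D_V\phi_h=\one\ot Vh$ for $h\in\Dom(V)$. For a
Hilbert space $\HH$, the closure of $D_V\ot I$ from $L^p(\HH)$ to
$L^p(\uH\ot\HH)$ is also written $D_V$; here $\uH\ot\HH$ is the Hilbert tensor
product. Its domain for $p=2$ is denoted by $\DD(\HH)$.

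\medskip\noindent
{\bf Assumption (A3).} {\em $B:\uH\to\uH$ is bounded, and for some $k>0$ one
has $[Bu,u]\ge k\|u\|^2$ whenever $u\in\Ran(V)$.}

\medskip\noindent
The operators $A:=V^*BV$ on $H$ and $L:=D_V^*BD_V$ on $L^2$ come from closed
sectorial forms. Therefore $S(t):=e^{-tA}$ and $P(t):=e^{-tL}$ are bounded
analytic semigroups of contractions, and $\Dom(A)$ is a core for $V$. Let
$\uA:=VV^*B$ on $\ov{\Ran(V)}$. We check in Section \ref{sec:operators} that
$-\uA$ generates a semigroup $\uS$, that $P$ acts on every $L^p$, and that
$P\ot\uS$ leaves $\ov{\Ran_p(D_V)}$ invariant. As in \cite[Section 5]{MN}, the
realisation $\uL$ of $D_VD_V^*B$ on this space is defined as the negative
generator of $P\ot\uS$.

\begin{theorem}[Domain of $\sqrt L$]\label{thm:main}
Under {\rm(A1)--(A3)}, and for any $1<p<\infty$, each of the following
conditions implies the others:
\begin{enumerate}
\item[\rm(1)] $\Dom_p(\sqrt L)=\Dom_p(D_V)$, and
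$\|\sqrt Lf\|_p\eqsim\|D_Vf\|_p$ on this domain;
\item[\rm(2)] the $H^\infty$-functional calculus of $\uL$ on
$\ov{\Ran_p(D_V)}$ is bounded;
\item[\rm(3)] $\Dom(\sqrt A)=\Dom(V)$, and $\|\sqrt Ah\|\eqsim\|Vh\|$ on this
domain;
\item[\rm(4)] the $H^\infty$-functional calculus of $\uA$ on $\ov{\Ran(V)}$ is
bounded;
\item[\rm(5)] the operators $\uS(t)$, $t\ge0$, are contractions for some
equivalent Hilbert norm on $\ov{\Ran(V)}$.
\end{enumerate}
\end{theorem}

The equivalence of (1)--(4) is \cite[Theorem 2.1]{MN}. Condition (5) is the
form in which we use the hypothesis. Its equivalence with (4) is a case of a
theorem of Le Merdy \cite{LM}, as noted in \cite{MN2}; here it comes out of the
proof. The next result is \cite[Theorem 2.2]{MN}. In it, $D_V^2=D_VD_V$ has its
natural domain and $D_A$ is defined like $D_V$, with $A$ in place of $V$.

\begin{theorem}[Domain of $L$]\label{thm:domain}
If {\rm(1)--(5)} hold, then $\Dom_p(L)=\Dom_p(D_V^2)\cap\Dom_p(D_A)$ for
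$1<p<\infty$, and
\[
 \|f\|_p+\|Lf\|_p\eqsim\|f\|_p+\|D_Vf\|_p+\|D_V^2f\|_p+\|D_Af\|_p .
\]
\end{theorem}

The method also reaches the endpoint $p=1$, which is not treated in \cite{MN}.

\begin{theorem}[Weak type estimates]\label{thm:weak}
If {\rm(1)--(5)} hold, then for $f\in\Dom_2(D_V)$ and $s>0$,
\[
 s\,\mu(\|D_Vf\|>s)\lesssim\|\sqrt Lf\|_1,\qquad
 s\,\mu(|\sqrt Lf|>s)\lesssim\|D_Vf\|_1 .
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:weak} are proved in Section
\ref{sec:proof}, and Theorem \ref{thm:domain} in Section \ref{sec:domain}.

\section{The operators $L$ and $\uL$}\label{sec:operators}

The two lemmas of this section justify the definitions above. They are known
\cite[Sections 4 and 5]{MN}, and we include short proofs.

Since $V^*$ vanishes on $\Ran(V)^\perp$, none of our operators changes if we
replace $\uH$ by $\ov{\Ran(V)}$ and $B$ by its compression to that space.
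\emph{From now on $V$ has dense range.} Then $B$ is coercive on $\uH$, and so
invertible. We say that a closed operator $W$ \emph{intertwines} a semigroup
$Z$ with a semigroup $Z'$ if $Z'(t)W\subseteq WZ(t)$ for all $t\ge0$.

\begin{lemma}\label{lem:uS}
The operator $-\uA$ generates a bounded analytic $C_0$-semigroup $\uS$ on $\uH$,
the operator $V$ intertwines $S$ with $\uS$, and $\uS(t)\to0$ strongly as
$t\to\infty$.
\end{lemma}

\begin{proof}
The numerical range of $B^{-1}$ lies in a compact subset of the open right
half-plane. Hence there is $\theta>\frac12\pi$ such that, for $\lambda\ne0$ with
$|\arg\lambda|\le\theta$,
\[
 \big|\lambda[B^{-1}u,u]+\|V^*u\|^2\big|\gtrsim|\lambda|\,\|u\|^2+\|V^*u\|^2,
 \qquad u\in\Dom(V^*).
\]
By the Lax--Milgram lemma, $\lambda+\uA=(\lambda B^{-1}+VV^*)B$ has an inverse
of norm $\lesssim|\lambda|^{-1}$. This proves the first assertion.

Let $h\in\Dom(V)$, $\lambda>0$ and $g=(\lambda+A)^{-1}h$. Then
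$V^*BVg=h-\lambda g\in\Dom(V)$, and applying $V$ gives $(\lambda+\uA)Vg=Vh$. So
$V(\lambda+A)^{-1}h=(\lambda+\uA)^{-1}Vh$, and the intertwining follows from
Euler's formula for the semigroups and the closedness of $V$. Finally,
$k\|\uS(t)Vh\|^2\le\|AS(t)h\|\,\|h\|\to0$ by analyticity, and $\Ran(V)$ is dense.
\end{proof}

For real $h$ put $e_h:=\exp(i\phi_h+\frac12\|h\|^2)$. These functions span a
dense subspace of $L^p$ for $p<\infty$. We recall \emph{second quantisation}
\cite[Chapter 4]{Ja}. A contraction $T$ between two real Hilbert spaces, each
indexing a Gaussian family $(\phi_h)$, induces a positive contraction
$\Gamma(T)$ between the associated $L^p$-spaces, $1\le p<\infty$, with
\[
 \Gamma(T)e_h=e_{Th},\qquad\Gamma(T)\phi_h=\phi_{Th}.
\]
In particular $\Gamma$ respects products and strong convergence. By positivity,
$\Gamma(T)\ot Z$ has norm at most $\|Z\|$ on vector-valued $L^p$ for every
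bounded operator $Z$.

\begin{lemma}\label{lem:P}
We have $P(t)=\Gamma(S(t))$. For $1<p<\infty$, the space
$\CC:=\operatorname{lin}\{e_h:h\in\Dom(A)\}$ is a core for both $L$ and $D_V$ in
$L^p$, and $D_V$ intertwines $P$ with $P\ot\uS$.
\end{lemma}

\begin{proof}
For $h\in\Dom(A)$ we have $D_Ve_h=ie_h\ot Vh$, and so by \eqref{eq:ibp}
\[
 Le_h=(i\phi_{Ah}+[Ah,h])e_h=-\frac{d}{dt}\Big|_{t=0}e_{S(t)h},
\]
the derivative existing in $L^p$. Being dense and invariant under $\Gamma(S)$,
the space $\CC$ is a core for the generator of $\Gamma(S)$ in $L^p$. For $p=2$
this generator is therefore contained in the generator $-L$, and the two
coincide.

Every $\varphi\in C^1_{\rm b}(\R^n)$ is, together with its gradient, a bounded
pointwise limit of trigonometric polynomials (cut off, periodise, and take
Fej\'er means). Thus the $e_h$ with $h\in\Dom(V)$ span a core for $D_V$. As
$\Dom(A)$ is a core for $V$, already $\CC$ is a core. The intertwining now
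follows from
\[
 D_VP(t)e_h=ie_{S(t)h}\ot VS(t)h=(P(t)\ot\uS(t))D_Ve_h . \qedhere
\]
\end{proof}

Assumption (A3) also holds for $B^*$. Passing to $B^*$ replaces $A$, $L$, $P$ by
their adjoints, and $\uA$ by $VV^*B^*=(B^*)^{-1}\uA^*B^*$. If $\uS$ is
contractive for an equivalent Hilbert norm, then $\uS^*$ is contractive for the
dual norm. Consequently \emph{condition {\rm(5)} for $B$ implies condition
{\rm(5)} for $B^*$.}

\section{Intermezzo I: square roots and functional calculi}

General references for this section are \cite{Ha,Mc}. Let $-C$ generate a
bounded $C_0$-semigroup on a Banach space. Then $\Dom(C)$ is a core for
$\sqrt C$, and
\[
 e^{-t\sqrt C}x=\frac1{\sqrt\pi}\int_0^\infty e^{-\frac{t^2}{4r}C}x\,
 \frac{e^{-r}}{\sqrt r}\,dr .
\]
This subordination formula is an average, so contractivity in any given norm
passes from $e^{-tC}$ to $e^{-t\sqrt C}$. It also shows that the realisations of
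$\sqrt L$ for different $p$ are consistent. If $W$ intertwines two bounded
$C_0$-semigroups $e^{-tC}$ and $e^{-tC'}$, subordination and a Laplace transform
give
\begin{equation}\label{eq:res}
 W(\eps+\sqrt C)^{-1}x=(\eps+\sqrt{C'})^{-1}Wx,\qquad x\in\Dom(W),\ \eps>0.
\end{equation}
Replacing $x$ by $(\eps+\sqrt C)x$, we find that for $x\in\Dom(\sqrt C)$,
\begin{equation}\label{eq:root}
 \sqrt{C'}\,Wx=W\sqrt Cx\qquad\text{whenever } x,\ \sqrt Cx\in\Dom(W).
\end{equation}

As in \cite{MN}, the $H^\infty$-functional calculus of $C$ is called
\emph{bounded} if there is a sector $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$,
$\theta<\pi$, such that $\|\psi(C)\|\lesssim\sup_{\Sigma_\theta}|\psi|$ for all
bounded holomorphic $\psi$ on $\Sigma_\theta$ with polynomial decay at $0$ and
$\infty$. Here $\psi(C)$ is the Dunford integral. One may always enlarge $\theta$
beyond $\frac12\pi$. Writing the resolvent as a Laplace transform, one then gets
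\begin{equation}\label{eq:psi}
 \psi(C)x=\int_0^\infty b_\psi(t)e^{-tC}x\,dt,
\end{equation}
with $b_\psi\in L^1(0,\infty)$ independent of $C$. We quote two classical
results.

\begin{proposition}[McIntosh; see {\cite[Sections 7.1, 7.3]{Ha}}]\label{prop:Mc}
Let $-C$ be an injective generator of a bounded analytic $C_0$-semigroup on a
Hilbert space. If the $H^\infty$-calculus of $C$ is bounded, then
\[
 \|x\|^2\eqsim\int_0^\infty\|\sqrt Ce^{-tC}x\|^2\,dt .
\]
The calculus is bounded if the operators $e^{-tC}$, $t\ge0$, are contractions for
an equivalent Hilbert norm.
\end{proposition}

\begin{proposition}[Transference \cite{CW,HP}]\label{prop:CW}
If $-C$ generates a bounded $C_0$-group on $L^p(\Omega;\HH)$, where $1<p<\infty$
and $\HH$ is a Hilbert space, then the $H^\infty$-calculus of $C$ is bounded on
$\Sigma_\theta$ for every $\frac12\pi<\theta<\pi$.
\end{proposition}

The second result is needed only for (5)$\Rightarrow$(2). The first is used only
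through the next lemma, a version of the known link between square roots and
quadratic estimates; cf.\ \cite{AMN} and \cite[Section 10]{MN}.

\begin{lemma}\label{lem:hilbert}
Let $W$ intertwine bounded analytic $C_0$-semigroups $e^{-tC}$ and $e^{-tC'}$ on
Hilbert spaces, where $C'$ is injective and has a bounded $H^\infty$-calculus.
Suppose that $\Dom(C)\subseteq\Dom(W)$ and $\|Wx\|^2\lesssim\Re[Cx,x]$ on
$\Dom(C)$. Then $\Dom(\sqrt C)\subseteq\Dom(W)$ and
$\|Wx\|\lesssim\|\sqrt Cx\|$ on $\Dom(\sqrt C)$. The same is true with $\eqsim$
in place of $\lesssim$ in both hypothesis and conclusion.
\end{lemma}

\begin{proof}
It suffices to consider $x$ in the core $\Dom(C)$. The function
$y(t):=\sqrt Ce^{-tC}x$ solves $y'=-Cy$, and $y(t)\to0$ as $t\to\infty$ by
analyticity. By \eqref{eq:root}, $\sqrt{C'}e^{-tC'}Wx=Wy(t)$. Hence, by
Proposition \ref{prop:Mc},
\[
 \|Wx\|^2\eqsim\int_0^\infty\|Wy(t)\|^2\,dt
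 \lesssim\int_0^\infty\Re[Cy(t),y(t)]\,dt=\tfrac12\|\sqrt Cx\|^2 .
\]
Under the two-sided hypothesis every step is two-sided.
\end{proof}

\section{Intermezzo II: local operators}

In this section $\mu$ may be any probability measure, and $\HH$, $\HH'$ are real
Hilbert spaces. We use the Browder--Hartman--Stampacchia theorem
\cite[Theorem III.1.4]{KS}: if $\mathscr K$ is a nonempty bounded closed convex
subset of a real Hilbert space $X$, and $\Phi:\mathscr K\to X$ is continuous and
monotone, then some $G\in\mathscr K$ satisfies $[\Phi(G),G'-G]\ge0$ for all
$G'\in\mathscr K$. This requires no symmetry, which is why the method of
\cite{OSS} is available for nonsymmetric operators.

\begin{theorem}[Extrapolation]\label{thm:local}
Let $T$ be boundedly invertible on $L^2(\HH)$, and let $-T$ generate a
$C_0$-semigroup which is contractive for both $\|\cdot\|_1$ and $\|\cdot\|_2$.
Let $\partial:\Dom(T)\to L^2(\HH')$ be linear and $c>0$, and suppose that for all
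$U\in\Dom(T)$,
\[
 \|\partial U\|_2\le c\|TU\|_2,\qquad
 \partial U=0\ \text{ a.e.\ on }\{U=0\}.
\]
Then for $F\in L^2(\HH)$, $s>0$ and $1<p\le2$,
\[
 s\,\mu(\|\partial T^{-1}F\|>s)\le2c\|F\|_1,\qquad
 \|\partial T^{-1}F\|_p\le c\,C_p\|F\|_p,
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{proof}
Put $\lambda:=s/c$ and
$\mathscr K:=\{G\in L^2(\HH):\|G\|\le\lambda\text{ a.e.}\}$. Since $T$ is
accretive, $G\mapsto T^{-1}(G-F)$ is monotone. Hence there is $G\in\mathscr K$
such that $U:=T^{-1}(F-G)$ satisfies
$\int[U,G]\,d\mu\ge\int[U,G']\,d\mu$ for all $G'\in\mathscr K$. The choice
$G'=\lambda\one_{\{U\ne0\}}U/\|U\|$ forces equality almost everywhere in
$[U,G]\le\lambda\|U\|$. Thus
\begin{equation}\label{eq:CZ}
 F=G+TU,\qquad \|G\|\le\lambda,\qquad G=\lambda U/\|U\|\ \text{ on }\{U\ne0\}.
\end{equation}

It follows that $\|U+tG\|=\|U\|+t\|G\|$ pointwise for $t>0$. Also
$U+tG=e^{-tT}U+tF+o(t)$ as $t\downarrow0$, in $L^2(\HH)$ and so in $L^1(\HH)$.
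By $L^1$-contractivity,
\[
 \|U\|_1+t\|G\|_1=\|U+tG\|_1\le\|U\|_1+t\|F\|_1+o(t).
\]
Therefore $\|G\|_1\le\|F\|_1$, and \eqref{eq:CZ} gives
$\lambda\mu(U\ne0)\le\|F\|_1$ and $\|G\|_2^2\le\lambda\|F\|_1$.

By locality, $\partial T^{-1}F=\partial T^{-1}G$ on $\{U=0\}$. Chebyshev's
inequality now yields
\[
 \mu(\|\partial T^{-1}F\|>s)\le\mu(U\ne0)+\frac{c^2}{s^2}\|G\|_2^2
 \le\Big(\frac1\lambda+\frac{c^2\lambda}{s^2}\Big)\|F\|_1=\frac{2c}s\|F\|_1 .
\]
The $L^p$-estimate follows from the Marcinkiewicz interpolation theorem.
\end{proof}

\section{The operators $D_V$ and $D_V^*$}

We now verify the two hypotheses on $\partial$. The $L^2$-estimate is stated for
vector-valued functions, because it then also provides the regularity which makes
the divergence local.

\begin{proposition}\label{prop:L2}
Assume {\rm(5)}. Let $Z$ be a bounded analytic $C_0$-semigroup on a Hilbert space
$\HH$ with $\|Z(t)\|\le1$ for $t\ge0$, and let $-C$ generate $P\ot Z$ on
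$L^2(\HH)$. Then $\Dom(\sqrt C)\subseteq\DD(\HH)$ and
$\|D_VU\|_2\lesssim\|\sqrt CU\|_2$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:hilbert} with $W=D_V$. By Lemma \ref{lem:P}, this operator
intertwines $P\ot Z$ with $P\ot\uS\ot Z$, and both semigroups are bounded and
analytic. The second tends strongly to $0$ by Lemma \ref{lem:uS}, and by (5) it
is contractive for an equivalent Hilbert norm. So its negative generator is
injective and has a bounded $H^\infty$-calculus.

Let $-N$ generate $Z$. On the dense invariant subspace $\Dom_2(L)\ot\Dom(N)$,
which is a core for $C$, we have $C=L\ot I+I\ot N$. Since $N$ is accretive,
\[
 \Re[CU,U]\ge\Re[(L\ot I)U,U]\ge k\|D_VU\|_2^2
\]
on this core. As $D_V$ is closed, $\Dom(C)\subseteq\DD(\HH)$ and
$k\|D_VU\|_2^2\le\Re[CU,U]$ on all of $\Dom(C)$.
\end{proof}

For $V=I$ the next lemma is a standard fact of Malliavin calculus
\cite[Section 1.3]{Nu}, and the usual cut-off argument applies.

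\begin{lemma}[Locality]\label{lem:locality}
If $f\in\Dom_2(D_V)$, then $D_Vf=0$ a.e.\ on $\{f=0\}$. If
$U\in\DD(\uH)\cap\Dom_2(D_V^*)$, then $D_V^*U=0$ a.e.\ on $\{U=0\}$.
\end{lemma}

\begin{proof}
We may work with real scalars. For $U\in\DD(\HH)$ put $\chi_n:=e^{-n\|U\|^2}$, so
that $\chi_n\to\one_{\{U=0\}}$ boundedly. The chain rule for $C^1$ maps with
bounded derivative extends from cylindrical functions to $\DD(\HH)$ by closure.
It shows that $\chi_n\in\Dom_2(D_V)$ and, by dominated convergence,
\[
 \|U\|\,\|D_V\chi_n\|\le2n\|U\|^2e^{-n\|U\|^2}\|D_VU\|\to0\quad\text{in }L^2 .
\]
For $U=f$ we get $f\chi_n\to0$ and
$D_V(f\chi_n)=\chi_nD_Vf+fD_V\chi_n\to\one_{\{f=0\}}D_Vf$ in $L^2$. The latter
limit is zero because $D_V$ is closed. For the second assertion, let $g$ be
cylindrical. Then
\[
 \int_E g\chi_n\,D_V^*U\,d\mu
 =\int_E\big(\chi_n[U,D_Vg]+g[U,D_V\chi_n]\big)\,d\mu\to0 .
\]
So $\one_{\{U=0\}}D_V^*U$ is orthogonal to a dense subspace of $L^2$.
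\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:weak}}\label{sec:proof}

We prove (5)$\Rightarrow$(1)$\Rightarrow$(3)$\Rightarrow$(5) and
(5)$\Rightarrow$(2)$\Rightarrow$(4)$\Rightarrow$(3). To begin, assume (5) and put
\[
 R_\eps:=D_V(\eps+\sqrt L)^{-1},\qquad\eps>0 .
\]
Since $\sqrt L(\eps+\sqrt L)^{-1}$ has norm at most $2$ on every $L^p$,
Proposition \ref{prop:L2} with $\HH=\R$ and $Z=I$ shows that the operators
$R_\eps:L^2\to L^2(\uH)$ are uniformly bounded. All bounds below are uniform in
$\eps$.

\subsection{The case $1<p\le2$}
Take $T=\eps+\sqrt L$ and $\partial=D_V$ in Theorem \ref{thm:local}. The
semigroup $e^{-tT}$ is contractive in $L^1$ and $L^2$ by subordination, and
$\partial$ is local by Lemma \ref{lem:locality}. Hence $R_\eps$ is of weak type
$(1,1)$ and $L^p$-bounded for $1<p\le2$.

\subsection{The case $2<p<\infty$}
Let $-M$ generate $P\ot\uS$ on the whole of $L^2(\uH)$, and take
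$T=\eps+\sqrt{M^*}=(\eps+\sqrt M)^*$. For $U\in\Dom(T)$ and $f\in\Dom_2(D_V)$,
\eqref{eq:res} gives
\[
 [D_Vf,U]=[(\eps+\sqrt M)^{-1}D_Vf,TU]=[R_\eps f,TU].
\]
Hence $\Dom(T)\subseteq\Dom_2(D_V^*)$ and $R_\eps^*=D_V^*T^{-1}$.

Let $\HH$ be the space $\uH$ with an equivalent Hilbert norm for which $\uS^*$ is
contractive; adjoints continue to refer to the original inner product. Then
$e^{-tM^*}=P^*(t)\ot\uS^*(t)$ is contractive on $L^1(\HH)$ and $L^2(\HH)$, and so
is $e^{-tT}$. Proposition \ref{prop:L2}, applied to $B^*$ with $Z=\uS^*$, gives
$\Dom(T)\subseteq\DD(\HH)=\DD(\uH)$. By Lemma \ref{lem:locality},
$\partial=D_V^*$ is therefore local on $\Dom(T)$. Theorem \ref{thm:local} shows
that $R_\eps^*$ is of weak type $(1,1)$ and $L^q$-bounded for $1<q\le2$.

By duality, $R_\eps$ and $R_\eps^*$ are both $L^p$-bounded for every
$1<p<\infty$.

\subsection{Completion of the proof}

\emph{{\rm(5)$\Rightarrow$(1)}, and Theorem \ref{thm:weak}.}
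The above applies also to $B^*$, that is, to
$\widetilde R_\eps:=D_V(\eps+\sqrt{L^*})^{-1}$. For $f\in\CC$ we have, using
$L=D_V^*BD_V$,
\begin{align*}
 D_Vf&=R_\eps(\sqrt Lf+\eps f),\\
 \widetilde R_\eps^*BD_Vf&=(\eps+\sqrt L)^{-1}Lf
 =\sqrt Lf-\eps\sqrt L(\eps+\sqrt L)^{-1}f .
\end{align*}
The last term has $L^p$-norm at most $2\eps\|f\|_p$. Letting $\eps\downarrow0$,
we obtain $\|D_Vf\|_p\lesssim\|\sqrt Lf\|_p$ from the first line and
$\|\sqrt Lf\|_p\lesssim\|D_Vf\|_p$ from the second. By Lemma \ref{lem:P}, $\CC$ is
a core for both $D_V$ and $\sqrt L$ in $L^p$, so (1) follows. Using the weak type
bounds for $R_\eps$ and $\widetilde R_\eps^*$ instead, we obtain the estimates of
Theorem \ref{thm:weak} on $\CC$. They extend to
$\Dom_2(D_V)=\Dom_2(\sqrt L)$ by density.

\smallskip
(1)$\Rightarrow$(3). The map $h\mapsto\phi_h$ embeds $H$ isomorphically in $L^p$
and intertwines $S$ with $P$. By \eqref{eq:root}, for $h\in\Dom(A)$,
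\[
 \|\sqrt Ah\|\eqsim\|\sqrt L\phi_h\|_p\eqsim\|D_V\phi_h\|_p=\|Vh\| .
\]
This gives (3), because $\Dom(A)$ is a core for both $\sqrt A$ and $V$.

\smallskip
(3)$\Rightarrow$(5). By (3) and Lemma \ref{lem:uS}, there is an isomorphic
embedding $J:\uH\to H$ with
\begin{equation}\label{eq:J}
 JVh=\sqrt Ah\quad(h\in\Dom(V)),\qquad J\uS(t)=S(t)J .
\end{equation}
Thus $\uS$ is contractive for the norm $u\mapsto\|Ju\|$.

\smallskip
(5)$\Rightarrow$(2). This is the standard argument by dilation and transference.
Give $\uH$ the norm from (5). By Sz.-Nagy's theorem \cite[Theorem I.8.1]{SF},
\[
 S(t)=j^*O(t)j,\qquad
 \uS(t)=\underline j^*\underline O(t)\underline j,\qquad t\ge0,
\]
where $j$, $\underline j$ are isometries into real Hilbert spaces $K$,
$\underline K$, and $O$, $\underline O$ are $C_0$-groups of orthogonal operators.
(Dilate the complexifications and forget the complex structure.) Let $\Omega$ be
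a probability space generated by a Gaussian family indexed by $K$. Then
$\Gamma(O)\ot\underline O$ is a $C_0$-group of contractions on
$L^p(\Omega;\underline K)$, say with generator $-C$, and
\[
 P(t)\ot\uS(t)=(\Gamma(j^*)\ot\underline j^*)\,e^{-tC}\,(\Gamma(j)\ot\underline j),
 \qquad t\ge0.
\]
By \eqref{eq:psi}, $\|\psi(\uL)\|\le\|\psi(C)\|$, and Proposition \ref{prop:CW}
gives (2).

\smallskip
(2)$\Rightarrow$(4). Since $\one\ot Vh=D_V\phi_h$, the map $u\mapsto\one\ot u$
embeds $\uH$ isometrically in $\ov{\Ran_p(D_V)}$. It intertwines $\uS$ with
$P\ot\uS$, so $\psi(\uL)(\one\ot u)=\one\ot\psi(\uA)u$ by \eqref{eq:psi}.

\smallskip
(4)$\Rightarrow$(3). By Lemma \ref{lem:uS}, $\uA$ is injective, and
$\Re[Ah,h]\eqsim\|Vh\|^2$ on $\Dom(A)$. The two-sided form of Lemma
\ref{lem:hilbert}, with $(C,C',W)=(A,\uA,V)$, gives $\|Vh\|\eqsim\|\sqrt Ah\|$ on
the common core $\Dom(A)$. \qed

\section{Proof of Theorem \ref{thm:domain}}\label{sec:domain}

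We apply Theorem \ref{thm:main} a second time, after encoding vector fields as
functions of two Gaussian variables; this device is familiar from \cite{Pi}. The
operators $V_2:=V\oplus V$ and $B\oplus B$ on
$(E\times E,H\oplus H,\mu\ot\mu)$ satisfy (3). Hence (1) holds for the associated
operator $L_2$, whose semigroup is $P\ot P$. With $J$ as in \eqref{eq:J}, the
formula $\iota(f\ot u):=f\ot\phi_{Ju}$ defines an isomorphic embedding of
$L^p(\uH)$ into $L^p(E\times E)$ which intertwines $P\ot\uS$ with $P\ot P$. For
$f=\sum_jc_je_{h_j}\in\CC$ we use (1) twice, and \eqref{eq:root} with
$W=\iota D_V$, to get
\[
 \|Lf\|_p\eqsim\|D_V\sqrt Lf\|_p\eqsim\|\sqrt{L_2}\,\iota D_Vf\|_p
 \eqsim\|D_{V_2}\iota D_Vf\|_p .
\]
Here $\iota D_Vf(x,y)=i\sum_jc_je_{h_j}(x)\phi_{JVh_j}(y)$ and
$JVh_j=\sqrt Ah_j\in\Dom(V)$. So the two components of $D_{V_2}\iota D_Vf$ are
\[
 -\sum_jc_je_{h_j}(x)\phi_{JVh_j}(y)\,Vh_j
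 \qquad\text{and}\qquad
 i\sum_jc_je_{h_j}(x)\,V\sqrt Ah_j .
\]
For fixed $x$ the first is a Gaussian vector in $y$. Its $L^p$-norm is therefore
comparable to its $L^2$-norm, which is
$\|(I\ot J)D_V^2f(x)\|\eqsim\|D_V^2f(x)\|$. The second is mapped by $J$ to
$D_Af(x)$. Hence
\[
 \|Lf\|_p\eqsim\|D_V^2f\|_p+\|D_Af\|_p,\qquad f\in\CC .
\]
Moreover $\|D_Vf\|_p\eqsim\|\sqrt Lf\|_p\lesssim\|f\|_p+\|Lf\|_p$. Since $\CC$ is
a core for $L$, it follows that $\Dom_p(L)$ is a closed subspace of the Banach
space $Y:=\Dom_p(D_V^2)\cap\Dom_p(D_A)$, with the asserted equivalence of norms.

It remains to show that this subspace is dense. By Lemma \ref{lem:P}, and by the
same computation on the core $\CC$ of $D_A$, for $f\in Y$ we have $P(t)f\in Y$ and
\begin{gather*}
 D_V^mP(t)f=(P(t)\ot\uS(t)^{\ot m})D_V^mf\quad(m=1,2),\\
 D_AP(t)f=(P(t)\ot S(t))D_Af .
\end{gather*}
So $P$ is strongly continuous on $Y$, and the elements
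$t^{-1}\int_0^tP(r)f\,dr$ of $\Dom_p(L)$ converge to $f$ in $Y$ as
$t\downarrow0$. \qed

\end{document}
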